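\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pb}[1]{\textsc{#1}}
\newcommand{\sP}{\textsf{\#P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\DP}{\ensuremath{\mathsf{D^P}}}
\newcommand{\T}{\mathcal T}

\title{Planar Counting Problems by Way of Exact Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hunt, Marathe, Radhakrishnan and
Stearns that the standard satisfiability, covering and partition problems
have \sP-complete counting versions on planar instances. Crossings are removed
directly in \pb{Exact Cover by 3-Sets}, where each is replaced by one element
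and four triples, and the other problems are read off from the resulting
instance. The same idea gives a parsimonious crossover box for \pb{3Sat} that
is verified by comparing six linear equations. All the reductions are
parsimonious, so the results on ambiguous and unique solutions follow as well.
\end{abstract}

\noindent\textbf{Key words.} planar, exact cover, crossover box, parsimonious
reduction, \sP-complete

\noindent\textbf{AMS subject classifications.} 68Q17, 68R10

\section{Introduction}

Valiant \cite{Va79} showed that many counting problems are \sP-complete, and
Valiant and Vazirani \cite{VV86} classified unique satisfiability. In a
separate line of work, Lichtenstein \cite{Li82} and Dyer and Frieze
\cite{DF85,DF86} showed that many decision problems stay \NP-complete in the
plane. Hunt, Marathe, Radhakrishnan and Stearns \cite{HMRS} brought these
subjects together. We reprove their results in the following form, where
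\pb{Pl}-$\Pi$ denotes the problem $\Pi$ on planar instances.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item \pb{3Sat} has a parsimonious planar crossover box.
\item For every $\Pi$ in Table~\ref{tab}, \pb{3Sat} reduces parsimoniously to
\pb{Pl}-$\Pi$. Hence \pb{\#Pl}-$\Pi$ is \sP-complete.
\item For every such $\Pi$, counting remains \sP-complete when one solution is
supplied, \pb{Ambiguous-Pl}-$\Pi$ is \NP-complete, and \pb{Unique-Pl}-$\Pi$ is
\DP-complete under randomized reductions.
\end{enumerate}
\end{theorem}

The proof in \cite{HMRS} makes the instance planar at the start, with
Lichtenstein's box. It must then preserve both planarity and the number of
solutions along the chain
\[
\pb{Pl-3Sat}\to\pb{Pl-1-Ex3Sat}\to\pb{Pl-1-Ex3MonoSat}\to\pb{Pl-X3C}.
\]
This takes a clause gadget checked by listing ten assignments, a negation
gadget, and the variable cycles and nine-triple clause gadgets of \cite{DF86}.
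A second branch, which multiplies the count by a power of two, leads to vertex
cover. Recent treatments still reach planar exact cover through planar
\pb{3Sat} and planar 1-in-3 satisfiability \cite{ULB}.

We reverse the order. Without planarity, the reduction to \pb{X3C} is easy.
Once there, we use the following observation.
\begin{quote}
To choose one of $e,e'$ and one of $f,f'$ is to choose one of the four triples
$\{c,e,f\}$, $\{c,e,f'\}$, $\{c,e',f\}$, $\{c,e',f'\}$, and these triples fit
around $c$ in the plane.
\end{quote}
This removes the crossings. The resulting instance is already a planar monotone
exactly-one formula, and its intersection graph is already a planar vertex
cover instance. The chain above and the vertex cover branch are therefore not
needed, and none of our gadgets is checked by a table of assignments.

\paragraph{Earlier work.}
Representing the four states of a crossing by four indicators is
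Lichtenstein's idea \cite{Li82}. The closest crossovers that we know are those
of the MIT Hardness Group \cite[Lemma~3.13]{MIT}, built from exactly-one
vertices and equalizers for the decision version of graph orientation. Our four
triples are a gadget of this kind, and we claim no priority for the gadget
itself. Our contribution is the short route to all of Theorem~\ref{main}.
The ``diamond'' used below comes from the reduction to \pb{Partition into
Triangles} in \cite{GJ79}. Several of the final local replacements come from
\cite{DF85,DF86,HMRS}; they are credited where they occur and proved in full.

Parts of the theorem have other proofs. Planar Boolean circuits can cross wires
\cite{Mc81}, which gives another box but leaves the rest of the chain in place.
Barbanchon and Grandjean \cite{BG02} give a parsimonious reduction to planar
vertex cover. Vadhan \cite{Vad01} and Cai and Fan \cite{CF23} treat more
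restricted planar instances of vertex cover and \pb{X3C}, by algebraic
reductions that are not parsimonious.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|}
\hline
Problem & Theorem\\ \hline
\pb{Exact Cover by 3-Sets (X3C)} & \ref{x3c}\\
\pb{3Sat}, \pb{Ex3Sat}, \pb{1-3Sat}, \pb{1-Ex3Sat}, \pb{1-Ex3MonoSat} & \ref{sat}\\ \hline
\pb{Minimum Vertex Cover}, \pb{Minimum Hitting Set} & \ref{cover}\\
\pb{Minimum Feedback Vertex Set} (directed or undirected) & \ref{cover}\\
\pb{Minimum Dominating Set} (even in bipartite graphs) & \ref{cover}\\ \hline
\pb{Partition into Triangles}, \pb{Minimum Clique Cover} & \ref{part}\\
\pb{Subgraph Isomorphism}, \pb{Partition into Claws} & \ref{part}\\ \hline
\end{tabular}
\caption{The problems treated here. The table of \cite{HMRS} also lists
Hamiltonian circuit, colouring and homomorphism problems, whose hardness is
quoted there from other papers.}\label{tab}
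\end{table}

Section~\ref{s:def} fixes the terminology. Section~\ref{s:basic} treats exact
cover and satisfiability, Section~\ref{s:graph} the graph problems, and
Section~\ref{s:unique} ambiguous and unique solutions.
Section~\ref{s:end} concludes.

\section{Definitions and preliminaries}\label{s:def}

\begin{definition}
A polynomial-time reduction is \emph{parsimonious} if it comes with a
polynomial-time computable bijection from the solutions of its input to those
of its output. The problem $\#\Pi$ asks for the number of solutions,
\pb{Unique}-$\Pi$ asks whether there is exactly one, and \pb{Ambiguous}-$\Pi$
asks, given one solution, whether there is another.
\end{definition}

\begin{definition}
In \pb{3Sat} each clause has one, two or three literals, and in \pb{Ex3Sat} it
has three, on distinct variables. The problems \pb{1-3Sat} and \pb{1-Ex3Sat}
have the same respective instances but require exactly one true literal in each
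clause. \pb{1-Ex3MonoSat} is \pb{1-Ex3Sat} without negations. We write
$\bar x=1-x$, so an exactly-one clause is an equation
$\ell_1+\ell_2+\ell_3=1$. The variables of a formula are those that occur in it.
\end{definition}

\begin{definition}
An instance $(X,\T)$ of \pb{X3C} consists of a set $X$ of \emph{elements},
with $|X|$ divisible by three, and a family $\T$ of three-element subsets,
the \emph{triples}. A solution is a subfamily that partitions $X$. A formula or
set system is \emph{planar} if its incidence graph, between variables and
clauses or between elements and sets, is planar.
\end{definition}

The graph problems are defined as in \cite{GJ79,HMRS}. In particular, a clique
cover partitions the vertices into cliques, a partition into claws divides the
edges into copies of $K_{1,3}$, and \pb{Subgraph Isomorphism} asks for a
subgraph isomorphic to a given pattern. An instance of a minimization problem
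includes a bound $K$, and its solutions are the feasible objects of size at
most $K$. We call the instance \emph{tight} if none has size less than $K$. Its
solutions, if it has any, are then exactly the minimum ones.

For every planar problem in Table~\ref{tab}, solutions can be recognized in
polynomial time (for subgraphs, because planar isomorphism can be \cite{HW74}).
This gives membership in \sP, \NP\ and \DP, so we discuss only hardness. We
start from two classical facts that do not involve planarity.

\begin{theorem}[\cite{Va79,GJ79,VV86}]\label{classic}
\pb{3Sat} is \NP-complete and \pb{\#3Sat} is \sP-complete. \pb{Unique-3Sat} is
\DP-complete under randomized polynomial-time reductions.
\end{theorem}

To \emph{draw} a graph is to place its vertices in general position and use
straight edges, so that no three edges pass through one crossing. This takes
polynomial time, and a graph with $s$ edges gets $O(s^2)$ crossings.

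\begin{lemma}\label{ydelta}
Let $W$ be an independent set of vertices of degree at most three in a planar
graph. The graph stays planar if, for each $w\in W$, the neighbours of $w$ are
joined in pairs.
\end{lemma}
\begin{proof}
Any two edges at $w$ are consecutive around $w$. Route the new edge alongside
them.
\end{proof}

\section{Planar exact cover and satisfiability}\label{s:basic}

\subsection{A crossover box}

As in \cite{HMRS}, we use the fact that $\ell_1+\ell_2+\ell_3=1$ is equivalent
to
\begin{equation}\label{eo}
(\ell_1\vee\ell_2\vee\ell_3)\wedge(\bar\ell_1\vee\bar\ell_2)\wedge
(\bar\ell_2\vee\bar\ell_3)\wedge(\bar\ell_1\vee\bar\ell_3).
\end{equation}
If the three variables are the corners of a triangle, the first clause can be
drawn inside it and the other three on its sides.

\begin{definition}
A \emph{parsimonious planar crossover box} is a 3CNF formula, embedded in the
plane with variables $a,b,a',b'$ in this cyclic order on the outer face, such
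that every assignment to $a,b$ has exactly one satisfying extension, and this
extension has $a'=a$ and $b'=b$.
\end{definition}

\begin{theorem}\label{box}
There is a parsimonious planar crossover box. Consequently \pb{3Sat} reduces
parsimoniously to \pb{Pl-3Sat}.
\end{theorem}
\begin{proof}
Apply \eqref{eo} to the equations
\begin{align*}
a+p+q&=1, & \overline{a'}+r+s&=1, & b+p+r&=1,\\
t+p+q&=1, & \bar t+r+s&=1, & \overline{b'}+q+s&=1.
\end{align*}
The first two columns say that $a=t=a'=r+s$ and $p+q+r+s=1$. Given this, the
last column says that $b=b'=q+s$. So the matrix
$\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$ has a single entry
$1$, whose row is specified by $a$ and whose column is specified by $b$. Thus
each pair $a,b$ has exactly one extension, and it has $a'=a$ and $b'=b$.

Place $p,q,r,s$ at the corners of a square, as in the matrix, with $t$ at the
centre, $a$ above, $b$ to the left, $a'$ below and $b'$ to the right. The
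equations become six triangles with disjoint interiors
(Figure~\ref{fig}(a)). The sides $pq$ and $rs$ each receive the same clause
twice, and we keep one copy. This is the required embedding.

For the reduction, draw the incidence graph of a formula. Follow each edge from
its variable to its clause, put a new variable just after each crossing, and
use the last variable of the edge in the clause. Replace each crossing by a box
on the four variables next to it. These are distinct, since edges with a common
end do not cross. The result is planar. Each variable placed on an edge is
forced to equal the original one, and each box is then satisfied in exactly one
way.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small},
 tr/.style={fill=black!15}]
\begin{scope}
\draw[tr] (0,2)--(-1,1)--(1,1)--cycle;
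\draw[tr] (0,0)--(-1,1)--(1,1)--cycle;
\draw[tr] (0,0)--(-1,-1)--(1,-1)--cycle;
\draw[tr] (0,-2)--(-1,-1)--(1,-1)--cycle;
\draw[tr] (-2,0)--(-1,1)--(-1,-1)--cycle;
\draw[tr] (2,0)--(1,1)--(1,-1)--cycle;
\node[v] at (0,2) {$a$};  \node[v] at (0,-2) {$a'$};
\node[v] at (-2,0) {$b$}; \node[v] at (2,0) {$b'$};
\node[v] at (-1,1) {$p$}; \node[v] at (1,1) {$q$};
\node[v] at (-1,-1) {$r$};\node[v] at (1,-1) {$s$};
\node[v] at (0,0) {$t$};  \node at (0,-2.8) {(a)};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[tr] (-1.7,0)--(0,1.7)--(1.7,0)--(0,-1.7)--cycle;
\draw (-1.7,0)--(1.7,0) (0,1.7)--(0,-1.7);
\node[v] at (-1.7,0) {$e$}; \node[v] at (1.7,0) {$e'$};
\node[v] at (0,1.7) {$f$};  \node[v] at (0,-1.7) {$f'$};
\node[v] at (0,0) {$c$};    \node at (0,-2.8) {(b)};
\end{scope}
\begin{scope}[xshift=10.7cm]
\draw[tr] (-1.7,0)--(0,.8)--(1.7,0)--(0,-.8)--cycle;
\draw (0,.8)--(0,-.8);
\node[v] at (-1.7,0) {$e$}; \node[v] at (1.7,0) {$e'$};
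\node[v] at (0,.8) {$g$};   \node[v] at (0,-.8) {$h$};
\node at (0,-2.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The crossover box. (b) A wheel. (c) A diamond. Each shaded
triangle is an equation in (a) and a triple in (b) and (c).}\label{fig}
\end{figure}

\subsection{Exact cover}

The rest of the paper does not use Theorem~\ref{box}. We first reach \pb{X3C}
by a routine encoding, with no regard for planarity.

\begin{lemma}\label{plain}
For each fixed $k$, satisfiability of CNF formulas with at most $k$ literals
per clause reduces parsimoniously to \pb{X3C}.
\end{lemma}
\begin{proof}
Take as elements the variables $x$, the clauses $C$, and the pairs $(x,C)$ with
$x$ occurring in $C$. Take the following sets:
\begin{itemize}
\item for each $x$, the set $\{x\}$, meaning $x=0$, and the set
$\{x\}\cup\{(x,C): x\text{ occurs in }C\}$, meaning $x=1$;
\item for each $C$ and each assignment $\sigma$ to its variables that satisfies
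it, the set $\{C\}\cup\{(x,C):\sigma(x)=0\}$.
\end{itemize}
An exact cover chooses a value for each $x$ and an assignment $\sigma$ for each
$C$. The pair $(x,C)$ is covered exactly once if and only if the two choices
agree on $x$. So exact covers correspond bijectively to satisfying assignments.

Replace each element by three copies lying in the same sets. All set sizes are
now positive multiples of three. While some set $S$ has more than three
elements, partition it as $A_1\cup A_2\cup A_3$ with $|A_1|=|A_2|=2$, add new
elements $u_1,u_2,u_3$, and replace $S$ by
\[
A_1\cup\{u_1\},\qquad A_2\cup\{u_2\},\qquad A_3\cup\{u_3\},\qquad
\{u_1,u_2,u_3\}.
\]
An exact cover uses either the first three of these or only the last, which
corresponds to using or not using $S$. The new sets have sizes $3$, $3$,
$|S|-3$ and $3$, so the process ends in polynomial time with triples only.
\end{proof}

\begin{definition}
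A \emph{linked instance} consists of a set $X$ of elements, a family of
triples, and a set $L$ of pairs of elements, called \emph{links}. A solution
picks some triples and one end of every link. A picked triple covers its three
elements, a link covers its picked end, and every element must be covered
exactly once. The \emph{graph} of the instance is the incidence graph of the
triples together with one edge for each link.
\end{definition}

\begin{lemma}\label{moves}
Each of the following moves is parsimonious and preserves $|X|+2|L|$ modulo
three.
\begin{description}
\item[Split.] Choose an element $e$ and add a new element $e'$. Write $e'$ for
$e$ in some of the triples and links containing $e$, and add the link $ee'$.
\item[Wheel.] Replace two links $ee'$ and $ff'$, with four distinct ends, by a
new element $c$ and the triples $\{c,e,f\}$, $\{c,e,f'\}$, $\{c,e',f\}$,
$\{c,e',f'\}$.
\item[Diamond.] Replace a link $ee'$ by new elements $g,h$ and the triples
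$\{e,g,h\}$, $\{e',g,h\}$.
\end{description}
\end{lemma}
\begin{proof}
After a split, the new link covers one of $e,e'$. So the old triples and links
must cover the pair $\{e,e'\}$ once in total, which is the old condition at
$e$, and the end of the new link is then forced. In a wheel, covering $c$ means
picking one of the four triples, that is, one end of each of the two links. In
a diamond, covering $g$ and $h$ means picking one of the two triples, that is,
one end of the link. The moves change $|X|+2|L|$ by $3$, $-3$ and $0$.
\end{proof}

\begin{theorem}\label{x3c}
\pb{X3C}, and hence \pb{3Sat}, reduces parsimoniously to \pb{Pl-X3C} with every
element in at most three triples.
\end{theorem}
\begin{proof}
Draw the incidence graph of the given instance. We apply only the moves of
Lemma~\ref{moves}.

\smallskip\noindent\textbf{Step 1.}
A split that moves a single edge subdivides that edge. In this way, subdivide
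each edge just before and just after each of its crossings. All pieces of an
edge are links, except the piece at the triple. So every crossing is now
between two short links with four distinct ends.

\smallskip\noindent\textbf{Step 2.}
Replace each crossing pair of links by a wheel, with $c$ at the crossing and
one triple in each of the four quadrants (Figure~\ref{fig}(b)). The graph is
now planar.

\smallskip\noindent\textbf{Step 3.}
While some element has degree at least four, apply a split that moves two
consecutive edges at it. This preserves planarity, lowers its degree by one,
and creates an element of degree three.

\smallskip\noindent\textbf{Step 4.}
Replace each link by a diamond drawn along it (Figure~\ref{fig}(c)). This
preserves planarity and the old degrees, and the new elements have degree two.

\smallskip
No links remain, so the number of elements is divisible by three. If the
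original graph has $s$ edges, then $O(s^2)$ moves have been made.
\end{proof}

\subsection{Satisfiability}

\begin{theorem}\label{sat}
\pb{3Sat} reduces parsimoniously to the planar versions of \pb{1-3Sat},
\pb{1-Ex3Sat}, \pb{1-Ex3MonoSat}, \pb{3Sat} and \pb{Ex3Sat}.
\end{theorem}
\begin{proof}
Start from the instance of Theorem~\ref{x3c}. Take a variable for each triple,
and for each element require the variables of its triples to sum to $1$. These
equations have the same incidence graph and the same solutions as the instance.

\smallskip\noindent\emph{The exactly-one problems.}
Pad each equation to three variables with new variables $z$. Give each $z$ its
own copy of the following system from \cite{HMRS}:
\[
z+u+w=z+v+w=u+v+w=1.
\]
It implies $z=u=v$ and so $2z+w=1$. Its only solution is therefore $z=u=v=0$,
$w=1$. Its equations are three faces of a tetrahedron, and it is joined to the
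rest of the graph by one edge. So we have a planar instance of
\pb{1-Ex3MonoSat}, which is also an instance of \pb{1-Ex3Sat} and \pb{1-3Sat}.

\smallskip\noindent\pb{3Sat}.
Replace each equation by \eqref{eo}. The result is planar by
Lemma~\ref{ydelta}, and each clause has two or three literals.

\smallskip\noindent\pb{Ex3Sat}.
As in \cite{Ma83,HMRS}, we pad each two-literal clause $C$ with a variable
forced to be $0$. Let $x_0$ be a variable of $C$, and let
$x_1,x_2,x_3,t_0,\dots,t_3$ be new. Add the literal $t_0$ to $C$, and add, for
$i\in\mathbb Z_4$, the clauses
\[
(\bar x_i\vee x_{i+1}\vee t_i),\qquad
(\bar t_i\vee x_{i+1}\vee x_{i+2}),\qquad
(\bar t_i\vee\bar x_i\vee\bar x_{i+2}).
\]
(This three-clause pattern is taken from a larger gadget in \cite{HMRS}.) If
$x_i=1$ and $x_{i+1}=0$, the first two clauses give $t_i=x_{i+2}=1$, which
violates the third. Hence all the $x_i$ are equal, and then the clauses hold
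exactly when every $t_i$ is $0$. So each value of $x_0$ has one extension, and
it has $t_0=0$.

For planarity, take a tetrahedron on $x_0,\dots,x_3$, put $t_i$ in the face
$x_ix_{i+1}x_{i+2}$, and put one clause in each of the twelve resulting
triangles. There is room for $C$ on the segment $x_0t_0$. The new graph is thus
obtained by gluing two planar graphs along the edge $x_0C$, and is planar.
\end{proof}

\section{Planar covering and partition problems}\label{s:graph}

In this section $(X,\T)$ is an instance given by Theorem~\ref{x3c}, with
$|X|=3m$ and $|\T|=n$, and $B$ is its planar incidence graph.

\subsection{Covering problems}

\begin{theorem}\label{cover}
\pb{3Sat} reduces parsimoniously to tight planar instances of
\textup{(1)} \pb{Vertex Cover}, \textup{(2)} \pb{Hitting Set},
\textup{(3)} \pb{Feedback Vertex Set}, and \textup{(4)} \pb{Dominating Set} in
bipartite graphs.
\end{theorem}
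\begin{proof}
(1) Let $G$ be the graph on $\T$ in which intersecting triples are adjacent. It
is planar by Lemma~\ref{ydelta} with $W=X$. An independent set of $G$ is a
family of disjoint triples. It has size at most $m$, with equality exactly when
it is an exact cover. Take complements, and put $K=n-m$.

\smallskip
(2) Regard the edges of $G$ as two-element sets. The incidence graph is a
subdivision of $G$, and the hitting sets are the vertex covers.

\smallskip
(3) Following \cite{HMRS}, add for each edge $uv$ of $G$ two new vertices
adjacent to $u$ and $v$, and keep $K$. The graph stays planar. Deleting a
vertex cover of $G$ leaves a forest, since the remaining old vertices are
independent and the new ones have degree at most one.

Conversely, let $D$ be a feedback vertex set with $|D|\le K$, and suppose that
$j$ edges of $G$ have no end in $D$. Then $D$ contains both new vertices of
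each such edge, so $|D\cap\T|\le K-2j$. Adding one end of each such edge to
$D\cap\T$ gives a vertex cover of size at most $K-j$. By (1), $j=0$ and
$|D\cap\T|=K$, so $D$ is itself a vertex cover of $G$ of size $K$. For the
directed problem, orient the two triangles on each edge $uv$ as
$u\to v\to w\to u$; the argument is unchanged.

\smallskip
(4) Following \cite{DF86,HMRS}, attach to each triple $T$ in $B$ a new vertex
$T^*$ with two pendant leaves, and put $K=n+m$. The graph is planar and
bipartite. A dominating set meets each of the $n$ new stars, whose vertices
dominate no element. It also contains at least $m$ vertices of $B$, because a
triple dominates three elements and an element dominates only one. So its size
is at least $K$. Equality forces it to consist of all the vertices $T^*$ and
$m$ triples that cover $X$. Conversely, every such set is dominating.
\end{proof}

\subsection{Partition problems}

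\begin{theorem}\label{part}
\pb{3Sat} reduces parsimoniously to planar instances of
\textup{(1)} \pb{Partition into Triangles}, \textup{(2)} \pb{Clique Cover},
with a tight bound, \textup{(3)} \pb{Subgraph Isomorphism}, and
\textup{(4)} \pb{Partition into Claws}.
\end{theorem}
\begin{proof}
(1)--(3) Subdivide every edge of $B$ by a split, and replace the new links by
diamonds; this is the gadget of \cite{GJ79}. By Lemma~\ref{moves}, we obtain a
planar instance $(X',\T')$ whose solutions correspond to those of $(X,\T)$. Let
$H$ be the graph on $X'$ in which two elements are adjacent if they share a
triple. It is planar by Lemma~\ref{ydelta} with $W=\T'$.

The ends $e,e'$ of a new diamond share no triple. So the only maximal cliques
through its inner elements $g,h$ are its two triples. Deleting all these inner
elements leaves $n$ disjoint triangles, which are triples of $\T'$, and the
isolated vertices of $X$. Hence the triangles of $H$ are exactly the triples of
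$\T'$, and $H$ has no larger clique. With $K=|X'|/3$, the exact covers are
therefore the partitions of $H$ into triangles, the partitions into at most $K$
cliques, and the subgraphs isomorphic to $K$ disjoint triangles. Fewer than $K$
cliques cannot cover $H$.

\smallskip
(4) Following \cite{DF85,DF86}, attach pendant edges to each element of $B$
until it has degree four. Each element gets at least one, and a pendant edge
can only lie in a claw centred at its element. So in a partition into claws,
each element is the centre of exactly one claw, and this claw contains all its
pendant edges. The one remaining edge at the element lies in a claw centred at
a triple. The triples that are centres thus form an exact cover. Conversely,
the claws at the triples of an exact cover leave exactly one claw at each
element.
\end{proof}

Together with Theorem~\ref{classic}, this proves parts 1 and 2 of
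Theorem~\ref{main}. The reductions produce planar instances from arbitrary
inputs, so in particular they preserve planarity.

\section{Ambiguous and unique solutions}\label{s:unique}

\begin{theorem}\label{amb}
Let $\Pi$ be a problem in Table~\ref{tab}. Then \pb{\#Pl}-$\Pi$ is
\sP-complete even when a solution is supplied, \pb{Ambiguous-Pl}-$\Pi$ is
\NP-complete, and \pb{Unique-Pl}-$\Pi$ is \DP-complete under randomized
reductions. For the minimization problems, counting the minimum solutions is
\sP-hard also when no bound $K$ is given.
\end{theorem}
\begin{proof}
The statement about unique solutions follows from Theorem~\ref{classic} and
parsimony. For the others we add one known solution, as in \cite{HMRS}. Given a
3CNF formula $F$ with clauses $C$ and variables $x$, take a new variable $z$
and put
\[
F^+=\bigwedge_C(C\vee z)\;\wedge\;\bigwedge_x(\bar z\vee x).
\]
The solutions of $F^+$ are those of $F$, with $z=0$, and the all-ones
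assignment. Apply Lemma~\ref{plain} with $k=4$, followed by the reductions
above, and carry the all-ones assignment along. We obtain a planar instance of
$\Pi$, together with a solution, that has exactly one more solution than $F$.
Subtracting one recovers the count for $F$, and a second solution exists if and
only if $F$ is satisfiable. For a minimization problem the instance is tight
and has a solution, so its solutions are exactly the minimum ones.
\end{proof}

This completes the proof of Theorem~\ref{main}. Two corollaries in \cite{HMRS}
follow from the same construction. A formula is \emph{1-valid} if the all-ones
assignment satisfies it.

\begin{corollary}
For 1-valid planar 3CNF formulas, the counting problem is \sP-complete, the
ambiguous problem is \NP-complete, and the unique problem is
\textsf{co}\NP-complete.
\end{corollary}
\begin{proof}
In the planar 3CNF formula obtained from $F^+$, complement every variable that
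is $0$ in the known solution. For 1-valid formulas, the unique problem is the
complement of the ambiguous one.
\end{proof}

\begin{corollary}
Unless $\mathsf P=\NP$, no polynomial-time algorithm approximates, within any
factor, the maximum or the minimum of a linear objective over the integer
solutions of a planar system of linear inequalities, even when a feasible point
is supplied.
\end{corollary}
\begin{proof}
In the reduction from $F^+$, the set $\{z\}$ becomes a triple and then a
variable $y$ of the planar 3CNF formula, with $y=\bar z$ in every solution.
Write each clause as an inequality and bound each variable between $0$ and $1$.
The system is planar and has a known feasible point. The maximum of $y$ is $1$
if $F$ is satisfiable and $0$ otherwise, so any multiplicative approximation
decides satisfiability. For minimization, substitute $y=1-y'$ and minimize
$y'$.
\end{proof}

\section{Conclusions and open problems}\label{s:end}

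The planar counting results of \cite{HMRS} all follow from
Theorem~\ref{x3c}, and the planarity in that theorem costs only the three moves
of Lemma~\ref{moves}. The argument leaves two questions unanswered.
\begin{enumerate}
\item A diamond creates elements that lie in only two triples. Counting planar
exact covers is \sP-hard even when every element lies in exactly three
\cite{CF23}. Does that case have an equally short parsimonious reduction?
\item The box of Theorem~\ref{box} has five auxiliary variables and 22 clauses,
and was chosen for ease of checking. How few clauses can a parsimonious planar
crossover box have?
\end{enumerate}

\end{document}
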